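\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\cc}{\operatorname{cr}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}{}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Crosscap numbers of non-orientable Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a non-orientable exact Lagrangian filling of a Legendrian knot can be from minimizing the crosscap number among smooth surfaces with the same boundary and normal Euler number. Chen, Crider-Phillips, Reinoso, Sabloff and Yao suggested that it is always a minimizer. We show that this is false: there is a filling with crosscap number $n$ for which the smooth minimum is $c$ if and only if $c\le n\le 2c$ and $n\equiv c \pmod 2$. The extreme examples are Legendrian knots that bound both a Lagrangian disk and a non-orientable exact Lagrangian surface.
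\end{abstract}

\maketitle

\section{Introduction}

An exact Lagrangian filling of a Legendrian knot in the standard contact $\R^3$ carries a good deal of information about the underlying smooth knot. The basic instance is due to Chantraine \cite{Cha}. If $L$ is an orientable filling of $\La$, then $\tb(\La)=-\chi(L)$, so the slice-Bennequin inequality \cite{Rud} forces $L$ to have the least genus of any smooth orientable surface in $B^4$ bounded by $\La$.

Non-orientable fillings were studied by Capovilla-Searle and Traynor \cite{CT} and, systematically, by Chen, Crider-Phillips, Reinoso, Sabloff and Yao \cite{CCRSY}. A non-orientable surface $F\subset B^4$ bounded by a knot $K$ has two numerical invariants, its \dfn{crosscap number} $b_1(F)$ and its normal Euler number $e(F)$. Following \cite{Bat,CCRSY}, let
\[
\cc^e(K)=\min\{\,b_1(F) : F\subset B^4 \text{ non-orientable},\ \partial F=K,\ e(F)=e\,\}.
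\]
We call a non-orientable exact Lagrangian filling $L$ of $\La$ \dfn{minimizing} if $b_1(L)=\cc^{e(L)}(\La)$. The authors of \cite{CCRSY} gave evidence that every such filling is minimizing, which would be the non-orientable counterpart of Chantraine's theorem. They left the statement open, pointing to the lack of an adjunction inequality for non-orientable surfaces \cite[Section 1]{CCRSY}.

In this paper, we show that the statement is false and find every way in which it can fail numerically.

\begin{theorem}\label{thm:main}
Let $n$ and $c$ be positive integers. There is a Legendrian knot $\La$ with a non-orientable exact Lagrangian filling $L$ such that $b_1(L)=n$ and $\cc^{e(L)}(\La)=c$ if and only if
\begin{equation}\label{eq:range}
c\le n\le 2c \qquad\text{and}\qquad n\equiv c \pmod 2 .
\end{equation}
When these conditions hold, $L$ can be chosen decomposable. If moreover $n<2c$, then $e(L)$ can be chosen to be any integer congruent to $2n$ modulo $4$.
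\end{theorem}

See Section~\ref{ssec:fillings} for the definition of decomposable. The necessity of \eqref{eq:range} holds for all exact fillings, decomposable or not, and the congruence $e(L)\equiv 2n \pmod 4$ is forced by smooth topology. As an immediate consequence, we locate the exact point at which the analogy with the orientable case breaks down.

\begin{corollary}\label{cor:threshold}
Every non-orientable exact Lagrangian filling with crosscap number at most $3$ is minimizing. For each $n\ge4$, there is a decomposable filling with crosscap number $n$ that is not minimizing.
\end{corollary}

The main step is to realize the extreme case $n=2c$. We do so with an explicit Legendrian pattern $P$ of winding number zero, given in Equation~\eqref{eq:P}, whose satellites $\Sigma(\La,P)$ can be filled in two very different ways.

\begin{theorem}\label{thm:slice}
Let $\La$ be a Legendrian knot with a decomposable filling, orientable or not, whose first Betti number is $b\ge1$. Then the knot $\Sigma(\La,P)$ bounds a decomposable Lagrangian disk. It also has a non-orientable decomposable filling $L$ with $b_1(L)=e(L)=4b$.
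\end{theorem}

Summing the disk with $2b$ unknotted projective planes gives a smooth surface with normal Euler number $4b$ and half as many crosscaps as $L$. The simplest case, where $\La$ is the left-handed trefoil and $b=1$, is a front with $28$ crossings. Legendrian knots with both orientable and non-orientable fillings were observed in \cite{CCRSY}, where $m(8_{21})$ is filled by a punctured torus and by a punctured Klein bottle. Those two surfaces have the same Euler characteristic, and it is the gap between the two fillings in Theorem~\ref{thm:slice} that defeats minimization.

The bound $n\le 2c$ comes from Khovanov homology. We deduce it by combining Ng's bound on the Thurston--Bennequin number \cite{Ng} with Ballinger's bound on non-orientable surfaces \cite{Bal}. The existence of non-minimizing fillings uses neither result.

Theorem~\ref{thm:main} describes all triples $(n,c,e)$ with $n<2c$. Our examples with $n=2c$ all have $\tb=-1$, or equivalently $e=n$, and we do not know whether this is necessary.

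\begin{question}
Is there a Legendrian knot $\La$ with $\tb(\La)\ne-1$ that has a non-orientable exact Lagrangian filling $L$ with $b_1(L)=2\cc^{e(L)}(\La)$?
\end{question}

Section~\ref{sec:background} collects background on smooth surfaces, Legendrian fronts, Lagrangian fillings and Khovanov homology. In Section~\ref{sec:satellites}, we construct fillings of satellites and prove Theorem~\ref{thm:slice}. We prove the obstructive half of Theorem~\ref{thm:main} in Section~\ref{sec:obstruction} and the constructive half in Section~\ref{sec:realization}.

\section{Background}\label{sec:background}

\subsection{Surfaces in the $4$-ball}\label{ssec:surfaces}

Surfaces bounded by a knot $K\subset S^3$ are smooth, compact, connected and properly embedded in $B^4$, so that $b_1(F)=1-\chi(F)$. If $K'$ is the push-off of $K$ along a nowhere vanishing normal field of $F$, the \dfn{normal Euler number} of $F$ is $e(F)=-\operatorname{lk}(K,K')$. This is the sign convention of \cite{GL,CCRSY}. For example, the standard M\"obius band of the right-handed trefoil has $e=-6$.

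The normal Euler number vanishes on orientable surfaces. Both $b_1$ and $e$ add under boundary connected sum, and neither changes when a concordance is attached to $F$. The unknotted projective planes in $S^4$ have $e=\pm2$. By \dfn{adding a positive crosscap} to $F$, we mean summing with the one that has $e=2$; this increases $b_1$ by $1$ and $e$ by $2$.

Whitney's congruence says that $e\equiv2\chi \pmod 4$ for a closed surface in $S^4$; see \cite{Mas}. Capping $F$ with a Seifert surface, we obtain
\begin{equation}\label{eq:whitney}
e(F)\equiv 2b_1(F)\pmod 4 .
\end{equation}

\subsection{Legendrian fronts and satellites}\label{ssec:fronts}

We record a front as a word, read from left to right. At each stage the strands are numbered from top to bottom. The letter $\s_i$ is a crossing of strands $i$ and $i+1$, the letter $\ell_i$ is a left cusp whose branches become strands $i$ and $i+1$, and the letter $r_i$ is a right cusp joining strands $i$ and $i+1$. The empty word is written $1$. Thus $\ell_1r_1$ is the max-tb unknot $U$. The Thurston--Bennequin number of a front is its writhe minus its number of right cusps.

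An equality of words means that the fronts are Legendrian isotopic relative to their endpoints. Letters involving disjoint strands may be moved past one another, with the evident change of indices. For instance, $\ell_1\ell_1=\ell_1\ell_3$, $r_1r_1=r_3r_1$ and $r_1\s_1=\s_3r_1$. The Legendrian Reidemeister moves are
\begin{gather}
\ell_i\s_{i+1}r_i=1=\ell_{i+1}\s_ir_{i+1},\tag{R1}\\
\begin{aligned}
\ell_i\s_{i+1}\s_i&=\ell_{i+1}, &\qquad \ell_{i+1}\s_i\s_{i+1}&=\ell_i,\\
\s_i\s_{i+1}r_i&=r_{i+1}, & \s_{i+1}\s_ir_{i+1}&=r_i,
\end{aligned}\tag{R2}\\
\s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1}.\tag{R3}
\end{gather}

The \dfn{$2$-copy} of a front is its union with a small vertical translate. In local indices, a left cusp becomes $\ell_1\ell_3\s_2$ and a right cusp becomes $\s_2r_3r_1$. A \dfn{pattern} is a word $W$ that begins and ends with two strands; identifying its ends gives a Legendrian link in $J^1S^1$. For an oriented Legendrian knot $\La$, the \dfn{satellite} $\Sigma(\La,W)$ is obtained by inserting $W$ into the $2$-copy of $\La$ along a segment oriented to the right. Its Legendrian isotopy class depends only on that of $\La$ and on that of the link in $J^1S^1$ \cite{NT}. For a link $\La$, we write $\Sigma(\La,W)$ for the result of inserting $W$ into every component.

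The crossings of the pattern $\s_1^k$ can be slid freely along a component of the $2$-copy. In particular, (R2) gives
\begin{equation}\label{eq:nested}
\s_1\cdot\s_2r_3r_1=r_2r_1=\s_3\cdot\s_2r_3r_1,\qquad
\ell_1\ell_3\s_2\cdot\s_1=\ell_1\ell_2=\ell_1\ell_3\s_2\cdot\s_3 .
\end{equation}
So a crossing can pass around a doubled cusp, and it can also be absorbed there to produce a pair of nested cusps.

\subsection{Exact Lagrangian fillings}\label{ssec:fillings}

Let $\alpha=dz-y\,dx$. An \dfn{exact Lagrangian cobordism} from $\La_-$ to $\La_+$ is an embedded surface in $(\R\times\R^3,d(e^s\alpha))$ that agrees outside a compact set with cylinders over $\La_-$ and $\La_+$ at the negative and positive ends, and on which $e^s\alpha$ has a primitive that is constant at each of the two ends. It is a \dfn{filling} of $\La_+$ if $\La_-=\emptyset$. There are no closed exact Lagrangians in this manifold, so a filling of a knot is connected. After truncation, we regard it as a surface in $B^4$.

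The following moves from $\La_-$ to $\La_+$ are induced by exact Lagrangian cobordisms \cite{EHK,BST,DR}; see \cite[Section 2.2]{CCRSY} for the unoriented setting.
\begin{enumerate}
\item A Legendrian isotopy, with $\chi=0$.
\item A \dfn{birth}, which inserts $\ell_ir_i$ into a word, with $\chi=1$.
\item A \dfn{saddle}, which replaces $r_i\ell_i$ by $1$, with $\chi=-1$. No compatibility with orientations is required.
\end{enumerate}
A concatenation of these is \dfn{decomposable}. The topology of any filling is tied to the Thurston--Bennequin number as follows.

\begin{proposition}[\cite{CCRSY}, Proposition 1.1]\label{prop:tb}
If $L$ is a Lagrangian filling of a Legendrian knot $\La$, then $\tb(\La)+e(L)=-\chi(L)=b_1(L)-1$.
\end{proposition}

Given decomposable fillings of two knots, we may place the fronts side by side and join them by a saddle. The result is a decomposable filling of a connected sum of the knots. It is the boundary connected sum of the two fillings, so $b_1$ and $e$ add.

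We will also use the pinching cobordism, which creates a crossing. It goes back to \cite{EHK}; for the version in the front projection, see \cite[Section 2.4]{HM}. We include the short proof in our notation.

\begin{lemma}\label{lem:pinch}
Up to Legendrian isotopy, one saddle changes $\s_1$ into $\s_1^2$.
\end{lemma}

\begin{proof}
By (R1), we have $\s_1=(\ell_1\s_2r_1)\s_1(\ell_1\s_2r_1)=\ell_1\s_2\s_3(r_1\ell_1)\s_2r_1$. A saddle changes this into
\[
\ell_1\s_2\s_3\s_2r_1=\ell_1\s_3\s_2\s_3r_1=\s_1(\ell_1\s_2r_1)\s_1=\s_1^2.\qedhere
\]
\end{proof}

\subsection{Khovanov homology}\label{ssec:khovanov}

Let $\Kh^{i,j}(K)$ and $\rKh^{i,j}(K)$ be the unreduced and reduced Khovanov homology of $K$ over $\Q$, in homological degree $i$ and quantum degree $j$. The reduced homology of the unknot lies in bidegree $(0,0)$, and that of the right-handed trefoil lies in bidegrees $(0,2)$, $(2,6)$ and $(3,8)$. The two theories are related by a long exact sequence
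\begin{equation}\label{eq:les}
\cdots\to\rKh^{i-1,j-2}(K)\to\rKh^{i,j}(K)\to\Kh^{i,j-1}(K)\to\rKh^{i,j-2}(K)\to\cdots .
\end{equation}

\begin{theorem}[\cite{Ng}]\label{thm:ng}
If $\La$ is a Legendrian representative of $K$ and $\Kh^{i,j}(K)\neq0$, then $\tb(\La)\le j-i$.
\end{theorem}

The $E(-1)$ spectral sequence \cite{Ras,Bal} starts at $\rKh(K)$. Its differentials lower $j-3i$ by $3$, and it converges to a single copy of $\Q$ on the line $j=3i$. Ballinger's invariant $t(K)$ is the homological degree of this surviving class. For the right-handed trefoil, $t=2$.

\begin{theorem}[\cite{Bal}]\label{thm:ballinger}
For every knot $K$, the integer $t=t(K)$ has the following properties.
\begin{enumerate}
\item $\rKh^{t,3t}(K)\ne0$.
\item Every surface $F\subset B^4$ bounded by $K$ satisfies $|t+\tfrac12e(F)|\le b_1(F)$.
\end{enumerate}
\end{theorem}

\section{Lagrangian Fillings of Legendrian Satellites}\label{sec:satellites}

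We describe two ways to fill a satellite. The first ignores the companion, while the second uses a filling of it. We then exhibit a pattern to which both apply.

\subsection{Fillings that ignore the companion}

\begin{lemma}\label{lem:cut}
For every Legendrian knot $\La$ and every pattern $W$, the satellite $\Sigma(\La,W)$ is obtained from the link $\ell_1Wr_1$ by Legendrian isotopy and one saddle.
\end{lemma}

\begin{proof}
One saddle changes $\Sigma(\La,Wr_1\ell_1)$ into $\Sigma(\La,W)$. In $J^1S^1$, slide the final cusp of $Wr_1\ell_1$ around the circle until it sits just before $W$. The link now has front $\ell_1Wr_1$ and lies over a short arc of $S^1$. Its satellite is therefore the link in $\R^3$ with this front.
\end{proof}

As a first application, we obtain M\"obius bands with all possible normal Euler numbers. Let $Z=\ell_3\s_2r_1$. Smoothly, this pattern is a negative half twist, so $\Sigma(\La,Z)$ is the $(2,2\tb(\La)-1)$-cable of $\La$.

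\begin{lemma}\label{lem:mobius}
The knot $\Sigma(\La,Z)$ has a decomposable filling by a M\"obius band with normal Euler number $2-4\tb(\La)$. In particular, the left-handed trefoil $T=\Sigma(U,Z)$ has such a filling with $e=6$.
\end{lemma}

\begin{proof}
We have $\ell_1Zr_1=\ell_1(\ell_3\s_2r_3)r_1=\ell_1r_1$. By Lemma~\ref{lem:cut}, the knot $\Sigma(\La,Z)$ has a filling with one birth and one saddle, which must be a M\"obius band. The $2$-copy of $\La$ with parallel orientations has Thurston--Bennequin number $4\tb(\La)$, and $Z$ adds one negative crossing and one right cusp. Hence $\tb(\Sigma(\La,Z))=4\tb(\La)-2$, and Proposition~\ref{prop:tb} gives the normal Euler number.
\end{proof}

\subsection{Fillings that use the companion}

Write $|\La|$ for the number of components of a link $\La$.

\begin{proposition}\label{prop:double}
If a Legendrian link $\La$ has a decomposable filling $L$, then $\Sigma(\La,\s_1^2)$ has a decomposable filling with Euler characteristic $4\chi(L)-2|\La|$.
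\end{proposition}

\begin{proof}
We induct on the number of moves in $L$, starting from the empty link. Suppose that the last move changes $\La_-$ into $\La_+$. It suffices to build a decomposable cobordism from $\Sigma(\La_-,\s_1^2)$ to $\Sigma(\La_+,\s_1^2)$ whose Euler characteristic is the change in $4\chi(L)-2|\La|$. If the move is an isotopy, the two satellites are isotopic and we are done.

If the move is a birth, the required Euler characteristic is $4-2=2$. By \eqref{eq:nested}, the satellite of the new component is
\[
\ell_1\ell_3\s_2\cdot\s_1^2\cdot\s_2r_3r_1=\ell_1\ell_2r_2r_1,
\]
which is created by two births.

Now suppose that the move is a saddle, and put $k=|\La_+|-|\La_-|\in\{-1,0,1\}$. The required Euler characteristic is $-4-2k$. We first arrange the crossings of the patterns so that one sits at each of the two doubled cusps involved in the saddle, and so that the others will lie two on each component of $\La_+$.

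If $k=-1$, the two cusps are on different components, and we slide one crossing from each component to its cusp. The two remaining crossings will lie on the merged component. If $k\in\{0,1\}$, the two cusps are on one component, which the saddle turns into $k+1$ components. We apply Lemma~\ref{lem:pinch} a total of $2k+2$ times to get $2k+4$ crossings on this component, and then slide them into position. In all three cases we have used $2k+2$ saddles.

By \eqref{eq:nested}, the front near the two doubled cusps is now
\[
\s_1\s_2r_3r_1\cdot\ell_1\ell_3\s_2\s_1=r_2r_1\ell_1\ell_2 .
\]
One saddle changes this into $r_2\ell_2$, and another changes it into four parallel strands. These form the $2$-copy of the two parallel strands of $\La_+$. We have reached $\Sigma(\La_+,\s_1^2)$ with $2k+4$ saddles and no births, as required.
\end{proof}

\begin{remark}
Trading a full twist of the pattern for the satellite of a saddle is an idea of Guadagni, Sabloff and Yacavone \cite{GSY}. In the proof above, Lemma~\ref{lem:pinch} replenishes the crossings as they are used, so a fixed pattern works for every $L$. The construction should be compared with the branched double covers given by Legendrian weaves \cite{CZ}.
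\end{remark}

\subsection{A pattern with two fillings}

Define the pattern
\begin{equation}\label{eq:P}
P=\ell_1\s_2\s_3^2\cdot\ell_5\ell_7\s_6\cdot\s_4\s_5\s_3\s_4\cdot\s_2r_3r_1\cdot\s_2r_3 .
\end{equation}
It is a full twist $\s_1^2$ with a zigzagging band attached. The band leaves the upper strand before the twist, doubles back across both strands after the twist, and ends on the lower strand. This is modeled on the two familiar pinch moves of the Lagrangian slice knot $m(9_{46})$; compare \cite{CNS}. Tracing the strands shows that $P$ consists of one arc joining its two left endpoints and one arc joining its two right endpoints. Hence $\Sigma(\La,P)$ is a knot whenever $\La$ is.

\begin{lemma}\label{lem:P}
The pattern $P$ has the following properties.
\begin{enumerate}
\item It is obtained from $\s_1^2$ by Legendrian isotopy and one saddle.
\item The link $\ell_1Pr_1$ is the two-component max-tb unlink $\ell_1\ell_3r_3r_1$.
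\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $P'$ be the word obtained by inserting $r_7\ell_7$ after the letter $\s_6$ of $P$, so that a saddle changes $P'$ into $P$. The new left cusp moves to the right until it meets the final $\s_2r_3$, where its index is $3$. Applying (R1) and (R2), we find
\begin{align*}
P'&=\ell_1\s_2\s_3^2\cdot\ell_5(\ell_7\s_6r_7)\cdot\s_4\s_5\s_3\s_4\cdot\s_2r_3r_1\cdot(\ell_3\s_2r_3)\\
&=\ell_1\s_2\s_3^2\cdot(\ell_5\s_4\s_5\s_3\s_4)\cdot\s_2r_3r_1\\
&=\ell_1\s_2\s_3^2\cdot(\ell_3\s_2r_3)\cdot r_1\\
&=(\ell_1\s_2r_1)\s_1^2=\s_1^2 .
\end{align*}

For (2), the beginning and the end of the word $\ell_1Pr_1$ can be rewritten as
\begin{gather*}
\ell_1\ell_1\s_2\s_3^2=\ell_1(\ell_3\s_2\s_3)\s_3=\ell_1\ell_2\s_3,\\
\s_2r_3r_1\cdot\s_2r_3r_1=\s_6r_7r_5\cdot\s_2r_3r_1 .
\end{gather*}
The second identity just closes the bottom four strands before the top four. Therefore $\ell_1Pr_1=\ell_1\ell_2\s_3\cdot M\cdot\s_2r_3r_1$, where
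\[
M=\ell_5\ell_7\s_6\s_4\s_5\s_3\s_4\s_6r_7r_5=\ell_5\s_4\,(\ell_7\s_6\s_5\s_6r_7)\,\s_3\s_4r_5 .
\]
By (R3) and (R1), the word in parentheses equals $\s_5(\ell_7\s_6r_7)\s_5=\s_5^2$. By (R2) and (R1), it follows that
\[
M=(\ell_5\s_4\s_5)\,\s_3\,(\s_5\s_4r_5)=\ell_4\s_3r_4=1 .
\]
Thus $\ell_1Pr_1=\ell_1(\ell_2\s_3\s_2)r_3r_1=\ell_1\ell_3r_3r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
By Lemma~\ref{lem:cut} and Lemma~\ref{lem:P}(2), the knot $\Sigma(\La,P)$ has a filling with two births and one saddle. This filling is a disk, so $\tb(\Sigma(\La,P))=-1$.

On the other hand, Proposition~\ref{prop:double} gives a decomposable filling of $\Sigma(\La,\s_1^2)$ with Euler characteristic $4(1-b)-2$. Attaching the saddle of Lemma~\ref{lem:P}(1) produces a decomposable filling $L$ of $\Sigma(\La,P)$ with $\chi(L)=1-4b$. Thus $b_1(L)=4b$, and $e(L)=4b$ by Proposition~\ref{prop:tb}. Since $e(L)\neq0$, the surface $L$ is non-orientable.
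\end{proof}

\section{Obstructing Smooth Surfaces with Few Crosscaps}\label{sec:obstruction}

We now show that the saving of one half in Theorem~\ref{thm:slice} cannot be exceeded. The following consequence of the theorems of Ng and Ballinger takes the place of the slice-Bennequin inequality.

\begin{lemma}\label{lem:inequality}
If a Legendrian knot $\La$ bounds a smooth surface $F\subset B^4$, then
\[
\tb(\La)+e(F)\le 2b_1(F)-1 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the knot type of $\La$. Among the bidegrees with $\rKh^{i,j}(K)\ne0$, choose one for which $j-i$ is smallest. Then $\rKh^{i-1,j-2}(K)=0$, so \eqref{eq:les} shows that $\Kh^{i,j-1}(K)\ne0$. By Theorem~\ref{thm:ng}, we have $\tb(\La)+1\le j-i$. Using the two parts of Theorem~\ref{thm:ballinger} in turn,
\[
\tb(\La)+1\le j-i\le 3t(K)-t(K)\le 2b_1(F)-e(F).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $L$ be a non-orientable exact Lagrangian filling of a Legendrian knot $\La$. Then $n=b_1(L)$ and $c=\cc^{e(L)}(\La)$ satisfy \eqref{eq:range}.
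\end{proposition}

\begin{proof}
The surface $L$ is a competitor in the definition of $c$, so $c\le n$. Let $F$ be a surface bounded by $\La$ with $e(F)=e(L)$ and $b_1(F)=c$. Applying \eqref{eq:whitney} to $F$ and to $L$ gives $n\equiv c\pmod2$. Finally, Proposition~\ref{prop:tb} and Lemma~\ref{lem:inequality} give
\[
n-1=\tb(\La)+e(L)=\tb(\La)+e(F)\le 2c-1.\qedhere
\]
\end{proof}

\section{Realizing All Admissible Crosscap Numbers}\label{sec:realization}

It remains to realize every pair allowed by Proposition~\ref{prop:necessary}. For $b\ge1$, the connected sum of $b$ copies of the trefoil $T$ has a decomposable filling with first Betti number $b$, by Lemma~\ref{lem:mobius}. Let $S_b$ be its satellite with pattern $P$, and let $S_0=U$. By Theorem~\ref{thm:slice}, for each $b\ge0$ the knot $S_b$ bounds
\begin{itemize}
\item a decomposable filling $L_b$ with $b_1(L_b)=4b$ and $e(L_b)=4b$, and
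\item a smooth surface $F_b$ with $b_1(F_b)=2b$ and $e(F_b)=4b$, obtained by adding $2b$ positive crosscaps to a disk.
\end{itemize}

\begin{proposition}\label{prop:sufficient}
Suppose that the positive integers $n$ and $c$ satisfy \eqref{eq:range}. Then there is a Legendrian knot $\La$ with a non-orientable decomposable filling $L$ such that $b_1(L)=n$ and $\cc^{e(L)}(\La)=c$. If $n<2c$, then $e(L)$ can be any integer congruent to $2n$ modulo $4$.
\end{proposition}

\begin{proof}
Put $b=(n-c)/2$ and $m=2c-n$. These are non-negative integers with
\[
n=4b+m,\qquad c=2b+m .
\]
If $m=0$, then $b\ge1$, and we take $\La=S_b$ and $L=L_b$. The surface $F_b$ shows that $\cc^{4b}(S_b)\le2b$, and Proposition~\ref{prop:necessary} gives the reverse inequality.

Now assume $m\ge1$, and fix any integer $e\equiv2n\pmod4$. The integer $e_0=e-4b-6(m-1)$ is congruent to $2$ modulo $4$. Every integer is the Thurston--Bennequin number of some Legendrian knot, for example a stabilized positive torus knot. So Lemma~\ref{lem:mobius} provides a Legendrian knot $C$ with a decomposable M\"obius band filling of normal Euler number $e_0$. Set
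\[
X=S_b\,\#\,C,\qquad \La=X\,\#\,\underbrace{T\,\#\cdots\#\,T}_{m-1}.
\]
Summing $L_b$ with the $m$ M\"obius bands gives a non-orientable decomposable filling $L$ of $\La$ with $b_1(L)=4b+m=n$ and $e(L)=e$. Using $F_b$ in place of $L_b$ gives a smooth non-orientable surface with the same boundary and normal Euler number, and with crosscap number $2b+m=c$. Thus $\cc^e(\La)\le c$.

For the reverse inequality, let $F$ be any surface bounded by $\La$ with $e(F)=e$. Take its boundary connected sum with $m-1$ genus one Seifert surfaces of the right-handed trefoil. The sum of the two trefoils is slice, so the new boundary is concordant to $X$. Hence $X$ bounds a surface with first Betti number $b_1(F)+2(m-1)$ and normal Euler number $e$. Lemma~\ref{lem:inequality} gives
\[
\tb(X)+e\le 2b_1(F)+4(m-1)-1 .
\]
The knot $X$ also has a Lagrangian filling with first Betti number $4b+1$ and normal Euler number $e-6(m-1)$. By Proposition~\ref{prop:tb}, this implies $\tb(X)+e=4b+6(m-1)$. Substituting, we obtain
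\[
2b_1(F)\ge 4b+2(m-1)+1=2c-1 .
\]
Therefore $b_1(F)\ge c$, and $\cc^e(\La)=c$.
\end{proof}

Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} together prove Theorem~\ref{thm:main}. For $n\le3$, the only solution of \eqref{eq:range} is $c=n$, while for $n\ge4$ the value $c=n-2$ is also a solution. This proves Corollary~\ref{cor:threshold}.

\begin{remark}
If the normal Euler number is not prescribed, the pairs $(n,c)$ can be realized without Khovanov homology. The sum $K$ of the slice knot $S_b$ and $m$ copies of $T$ has signature $2m$, and its filling has $e=4b+6m$. The Gordon--Litherland inequality $|\operatorname{sign}(K)-\tfrac12e(F)|\le b_1(F)$ \cite{GL} then gives $\cc^e(K)\ge 2b+m$ directly.
\end{remark}

\end{document}
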